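\documentclass[aip,jmp,amsmath,amssymb,reprint]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Exact Theory of Matter-Wave Interferometry with Coherently Split 2D Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Relaxation across the Berezinskii-Kosterlitz-Thouless critical point is probed by coherently splitting a 2D Bose gas and interfering the two layers, which are then treated as independent.
Here, we replace this approximation by exact relations that hold for arbitrary initial states and interactions.
They show that the loss of phase correlation and the vortex signal after an ideal splitting are bounded by out-of-time-order commutators, and that both vanish at any fixed time in the large-filling limit of the Bose-Hubbard model, uniformly in the system size.
We give one modification of the sequence that returns the single-layer correlations exactly, and another that measures an out-of-time-order correlator without time reversal, within a sharp error bound that is itself measured.
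\end{abstract}

\maketitle

\section{\label{sec:intro} Introduction}

The interference of two ultracold gases gives direct access to their phase fluctuations, and has become a central probe of the Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{Polkovnikov2006,Hadzibabic2006,Sunami2022}.
Multiple-RF (MRF) dressed potentials \cite{Harte2018} extend this method to dynamics, since they can split one 2D gas coherently into two layers \cite{Barker2020}.
As reviewed by Beregi, Foot and Sunami \cite{Beregi2024}, the phase correlations and vortex density measured after such a quench show universal scaling \cite{Sunami2023}, in agreement with a real-time renormalization-group theory \cite{Mathey2010,Mathey2017}.
The scaling has since been found in higher moments of the interference contrast \cite{Beregi2026}.

These signals are related to the state of one layer by a factorization, under which the interferometric correlation function is the square of the first-order correlation function $g_1$.
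The factorization is exact for independent layers, but split layers start as copies of each other.
Their decorrelation has been studied with harmonic \cite{Bistritzer2007}, Langevin \cite{Burkov2007} and kinetic \cite{Huber2018} approximations, and Ref.~\cite{Sunami2023} reports that the phases decouple after a few tens of milliseconds.
We know of no exact relation between the measured and single-layer quantities for an interacting gas.

The separation of two nearly identical copies is also the classical measure of many-body chaos, known as the decorrelator \cite{Das2018,Ruidas2021}.
Its quantum counterpart, the out-of-time-order correlator (OTOC), is usually measured by reversing the sign of the Hamiltonian \cite{Swingle2016,Garttner2017,Bohrdt2017}.
Forward-only schemes rely on randomized initial states \cite{Vermersch2019,Qi2019}, a swap measurement on the whole system \cite{Shen2017}, a thermofield double state \cite{Lantagne2020,Sundar2022}, or preparation in a known basis of many-body states \cite{Blocher2022}.
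None of these is readily available for a thermal gas of $10^5$ atoms.

In this paper, we show that the two problems are solved together.
Firstly, in Sec.~\ref{sec:model}, we define the split bilayer and its readout.
Next, in Sec.~\ref{sec:mwi}, we express the interferometric correlations exactly through OTOCs and bound the time at which they can start to decay.
Sec.~\ref{sec:single} shows how the memory of the splitting affects the apparent BKT exponent, and how to remove it.
Sec.~\ref{sec:otoc} uses the same memory to measure an OTOC with a certified error.
Finally, in Sec.~\ref{sec:outlook}, we discuss the limits of these results.

\section{\label{sec:model} Coherently split bilayers}

We set $\hbar=1$ and describe one layer by bosonic operators $a_x$ on a finite, arbitrarily fine grid.
To avoid questions of operator domains, the total atom number is taken to be bounded. No result depends on the value of this bound.
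A layer evolves under an arbitrary number-conserving unitary $\mathcal U(t)$, and $a_x(t)=\mathcal U^\dagger a_x\mathcal U$.
The unitary may include the in-plane motion during time-of-flight.
The two layers are decoupled and evolve under $\mathcal U\otimes\mathcal U$.
For a single-layer operator $A$, we write $A_1$ and $A_2$ for its copies in the two layers.

The symmetric and antisymmetric modes are
\begin{equation}
b_x=\frac{a_{1x}+a_{2x}}{\sqrt2},\qquad c_x=\frac{a_{1x}-a_{2x}}{\sqrt2}.
\label{eq:bc}
\end{equation}
An \textit{ideal splitting} places an arbitrary state of the parent gas in the modes $b_x$ and leaves all modes $c_x$ empty.
The operator $S$ that exchanges the layers leaves $b_x$ unchanged and reverses the sign of $c_x$. Hence $S=(-1)^{N_c}$, with $N_c=\sum_x c_x^\dagger c_x$, an identity familiar from two-copy measurements of entanglement \cite{Daley2012}.

\subsection{Statistics of the interference fringes}

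After a long ballistic expansion along $z$, each detected atom has a pixel $P$, which is a set of grid points, and a position $\vartheta\in[0,2\pi)$ within a fringe period.
For two non-overlapping layers of the same vertical shape, the measurement of $\vartheta$ is described by $|\vartheta\rangle\langle\vartheta|\,d\vartheta/2\pi$, with $|\vartheta\rangle=|1\rangle+e^{i\vartheta}|2\rangle$.
An image gives, for each pixel, the atom number $N_P$ and the Fourier amplitude $Z_P=\sum_{\rm atoms}e^{i\vartheta}$.
We take $\theta_P=\arg Z_P$ as the local relative phase, similarly to Ref.~\cite{Chang2025}.

The average of $e^{i\vartheta}$ over this measurement is the one-atom operator $\sigma^+=|1\rangle\langle2|$.
The mean of $Z_P$ is therefore $\sum_{x\in P}\langle a_{1x}^\dagger a_{2x}\rangle$, and
\begin{equation}
d_P\equiv\sum_{x\in P}\langle c_x^\dagger c_x\rangle
=\mathbb E\Big[\frac{N_P}{2}-\mathrm{Re}\,Z_P\Big].
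\label{eq:dark}
\end{equation}
We call $d_P$ the \textit{dark population}. It is read directly from the contrast of the averaged image.

The dark population also controls the fluctuations of single images.
Given $N_P=m$, the layer labels of the atoms in $P$ form $m$ spins $1/2$ with total spin $\bm S$. Its $x$ component is $m/2-n_c$, where $n_c=\sum_{x\in P}c_x^\dagger c_x$.
Separating the terms that involve the same atom gives
\[
\mathbb E|Z_P|^2=m+\sum_{i\ne j}\langle\sigma_i^+\sigma_j^-\rangle
=\frac m2+\langle \bm S^2-S_z^2\rangle\le m+\frac{m^2}{4}.
\]
Together with $\mathrm{Re}\,\mathbb E Z_P=m/2-\langle n_c\rangle$, this yields, for any bilayer state,
\begin{equation}
\mathbb E\Big[\big|Z_P-\tfrac m2\big|^2\,\Big|\,N_P=m\Big]\le m\,\big(1+\langle n_c\rangle_m\big),
\label{eq:var}
\end{equation}
where $\langle\cdot\rangle_m$ is conditioned on $N_P=m$.

\section{\label{sec:mwi} Matter-wave interferometry after coherent splitting}

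For $x\neq x'$, the unnormalized interferometric correlation function at time $t$ is
\begin{equation}
\mathcal C(x,x')=\langle a_{1x}^\dagger a_{2x}a_{2x'}^\dagger a_{1x'}\rangle_t=\langle A_2^\dagger A_1\rangle,
\label{eq:C}
\end{equation}
with $A=a_x^\dagger(t)a_{x'}(t)$.
The normally ordered moments of the squared contrast are sums of terms of the same form, with $A$ a longer product of fields.
For independent layers, Eq.~(\ref{eq:C}) equals $|g_1(x,x')|^2$, where $g_1=\langle A\rangle$.

To treat split layers, we introduce the single-layer quantities
\begin{equation}
\begin{gathered}
O_k[A]=\sum_{y_1,\dots,y_k}\langle X^\dagger X\rangle,\\
X=[a_{y_1},[a_{y_2},\dots[a_{y_k},A]\dots]].
\end{gathered}
\label{eq:Ok}
\end{equation}
Here the $a_y$ are taken at time zero, the average is in the state of one layer just after the splitting, and $O_0=\langle A^\dagger A\rangle$.
For $k\ge1$ these are OTOCs.
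Our first result is that, after an ideal splitting, for every parent state, every evolution and every polynomial $A$ in the evolved fields,
\begin{gather}
\langle A_2^\dagger A_1\rangle=\sum_{k\ge0}\frac{(-1)^k}{k!}\,O_k[A],
\label{eq:series}\\
O_1-\tfrac12O_2\;\le\; O_0-\langle A_2^\dagger A_1\rangle\;\le\; O_1 .
\label{eq:bonf}
\end{gather}

By linearity, it suffices to prove this for a pure state $\Phi$ with $c_y\Phi=0$ for all $y$.
Let $\chi=A_1\Phi$.
Since $S\Phi=\Phi$, we have $A_2\Phi=S\chi$, so that
\[
\langle A_2^\dagger A_1\rangle=\langle\chi|(-1)^{N_c}|\chi\rangle .
\]
The operators of layer 2 commute with $A_1$, which gives $[c_y,A_1]=[a_y,A]_1/\sqrt2$.
Commuting $k$ annihilation operators through to $\Phi$ therefore gives $c_{y_1}\cdots c_{y_k}\chi=2^{-k/2}X_1\Phi$.
The sum of the squared norms is a factorial moment,
\[
\langle\chi|N_c(N_c-1)\cdots(N_c-k+1)|\chi\rangle=2^{-k}O_k .
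\]
Equation~(\ref{eq:series}) follows from $(-1)^s=\sum_k(-2)^k\binom{s}{k}$, and the sum is finite because the atom number is bounded.
Equation~(\ref{eq:bonf}) follows from $2s-2s(s-1)\le1-(-1)^s\le2s$, which holds for all integers $s\ge0$.

For the correlation function (\ref{eq:C}), the leading term of the series is $O_0=\langle n_{x'}(n_x+1)\rangle_t$, with $n_x=a_x^\dagger a_x$.
This is a density correlation and contains no phase information.
The measured signal departs from it only as the commutators grow.

For $A=a_x(t)$, the middle expression of Eq.~(\ref{eq:bonf}) is $\langle c_x^\dagger c_x\rangle_t$. Thus
\begin{equation}
d_P(t)\le\Sigma_P(t)\equiv\sum_{x\in P}\sum_y\big\langle\,\big|[a_y,a_x(t)]\big|^2\big\rangle ,
\label{eq:dSigma}
\end{equation}
where $|X|^2=X^\dagger X$.
Equality holds whenever the double commutators vanish, as they do for linearized dynamics.
In the classical-field limit, the commutator becomes the derivative of the field at time $t$ with respect to the conjugate initial field.
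Equation~(\ref{eq:dSigma}) can thus be viewed as a non-perturbative form of the known link between condensate depletion and mean-field instability \cite{Castin1997,Wanzenbock2021}. It does not require a condensate.

\subsection{Phase correlations and vortex detection}

The experiments use only the phases $\theta_P$.
For two pixels with $\Delta=\theta_P-\theta_{P'}$, they record $C=\mathbb E\cos\Delta$, and count a vortex when neighboring pixels show a phase jump close to $\pi$ \cite{Beregi2024}.
Let $P_v$ be the probability that $\cos\Delta\le0$, which includes every jump of at least $\pi/2$.
Choose any $N_0\ge1$, and let $p_0$ be the probability that either pixel contains fewer than $N_0$ atoms.
Then, for any bilayer state,
\begin{equation}
\begin{gathered}
1-C\le2\beta,\qquad P_v\le\beta,\\
\beta=p_0+\frac{4\,(2+d_P+d_{P'})}{N_0}.
\end{gathered}
\label{eq:obs}
\end{equation}

To see this, set $\zeta_P=2Z_P/N_P$.
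By Eq.~(\ref{eq:var}), the images with $N_P\ge N_0$ contribute at most $4(1+d_P)/N_0$ to the mean of $|\zeta_P-1|^2$.
We also have
\begin{equation}
\min(1,1-\cos\Delta)\le|\zeta_P-1|^2+|\zeta_{P'}-1|^2 .
\label{eq:geom}
\end{equation}
Indeed, if either phase has modulus at least $\pi/2$, the corresponding term on the right is at least 1.
Otherwise, the right side is at least
\[
\sin^2\theta_P+\sin^2\theta_{P'}=1-\cos\Delta\,\cos(\theta_P+\theta_{P'}).
\]
This is at least $1-\cos\Delta$ when $\cos\Delta\ge0$.
When $\cos\Delta<0$, we have $|\theta_P+\theta_{P'}|<\pi-|\Delta|<\pi/2$, so it exceeds 1.
The left side of Eq.~(\ref{eq:geom}) therefore has mean at most $\beta$, which gives both inequalities in Eq.~(\ref{eq:obs}).

After an ideal splitting, $d_P$ may be replaced by $\Sigma_P$ in Eq.~(\ref{eq:obs}).
A finite drop of $C$, or a finite vortex signal, in well-populated pixels then requires the OTOC $\Sigma_P+\Sigma_{P'}$ to reach the order of the atom number per pixel.
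This holds however many vortices each layer contains.

\subsection{\label{sec:onset} Onset of decorrelation in the interacting gas}

We now bound the time that this takes, for the Bose-Hubbard Hamiltonian of a layer,
\begin{equation}
H=\sum_{x,y}h_{xy}a_x^\dagger a_y+\frac U2\sum_x n_x(n_x-1).
\label{eq:BH}
\end{equation}
The diagonal of $h$ is an arbitrary trap, and $J=\max_x\sum_{y\ne x}|h_{xy}|$.
If the parameters depend on time, $J$ and $|U|$ denote their suprema.

Choose weights $w_x>0$ with unit sum, such that $w_x\le(1+\delta)w_y$ for all sites joined by hopping, where $0\le\delta\le1$.
We write $\overline{f}=\sum_xw_x\langle f_x\rangle$, and use the commuting site occupations $N_x=n_{1x}+n_{2x}$ and $\nu_x=c_x^\dagger c_x\le N_x$.
The quantity to be bounded is $D(t)=\overline\nu$.
Uniform weights give the spatial average, with $\delta=0$.
On a square lattice with nearest-neighbor hopping, the weights $w_x\propto2^{-\|x-x_0\|_1}$ have $\delta=1$ and $w_{x_0}\ge1/9$, and give the local bound $\langle\nu_{x_0}\rangle\le9D$.

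We obtain two bounds, neither of which depends on the number of sites.
The first holds for any initial bilayer state and any $N_*>0$:
\begin{equation}
D(t)\le\Big(D(0)+\frac12+\frac{\tau}{N_*}\Big)\,e^{(\delta J+|U|N_*)t}.
\label{eq:boundA}
\end{equation}
Here $\tau$ is the largest value of the density tail $\overline{(N-N_*)_+(N+\frac12)}$ up to time $t$.
The second uses only initial data.
Suppose that the splitting is ideal and that $\overline{e^{N/\bar n}}\le2$ at $t=0$ for some $\bar n\ge1$. For a gas with exponential density tails, $\bar n$ is a fixed multiple of the filling.
With $\mu=|U|\bar n$,
\begin{equation}
\begin{gathered}
\frac{D(t)}{\bar n}\le2\,e^{1+4Jt}\;\bar n^{-\gamma(t)},\\
\gamma(t)=\exp\!\big[-(J+8\mu e^{4Jt})\,t\big]>0 .
\end{gathered}
\label{eq:boundB}
\end{equation}
The derivation adapts the counting of excited particles from mean-field theory \cite{Pickl2011}, with the empty antisymmetric modes taking the place of a reference condensate.

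The hopping acts separately on the $b$ and $c$ modes, and contributes $i\sum_{x,y}h_{xy}(w_y-w_x)\langle c_x^\dagger c_y\rangle$ to $\dot D$.
Since $|w_x-w_y|\le\delta\min(w_x,w_y)$ and $|\langle c_x^\dagger c_y\rangle|\le\langle\nu_x+\nu_y\rangle/2$, this is at most $\delta JD$.

The interaction on one site is $\frac U4[N^2+(b^\dagger c+c^\dagger b)^2]-\frac U2N$.
Only its part $\frac U4(b^{\dagger2}c^2+c^{\dagger2}b^2)$ changes $\nu$, and it does so at the rate $-U\,\mathrm{Im}\langle b^{\dagger2}c^2\rangle$.
The Cauchy-Schwarz inequality gives
\begin{align*}
|\langle b^{\dagger2}c^2\rangle|&\le\tfrac12\big\langle|c^\dagger b|^2+|b^\dagger c|^2\big\rangle\\
&=\big\langle b^\dagger b\,\nu+\tfrac N2\big\rangle\le\big\langle N(\nu+\tfrac12)\big\rangle ,
\end{align*}
so that
\begin{equation}
\dot D\le\delta JD+|U|\;\overline{N(\nu+\tfrac12)} .
\label{eq:diff}
\end{equation}
Inserting $N(\nu+\frac12)\le N_*(\nu+\frac12)+(N-N_*)_+(N+\frac12)$ and integrating proves Eq.~(\ref{eq:boundA}).

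For Eq.~(\ref{eq:boundB}), we first control the density tails.
As in bounds on particle transport \cite{Faupin2022}, we use the fact that only the hopping changes $N_x$.
For $y\neq x$ and $s>0$, the operator $T_{xy}=\sum_{j=1,2}a_{jx}^\dagger a_{jy}$ satisfies
\begin{gather*}
[T_{xy},e^{sN_x}]=-(e^s-1)\,T_{xy}e^{sN_x},\\
|\langle T_{xy}e^{sN_x}\rangle|\le\tfrac12\big\langle(N_x+N_y)e^{sN_x}\big\rangle ,
\end{gather*}
where the second line is again the Cauchy-Schwarz inequality.
We add the Hermitian conjugate term, and use $N_ye^{sN_x}\le N_xe^{sN_x}+N_ye^{sN_y}$ and $w_x\le2w_y$. For a time-dependent $s$, this gives
\[
\frac{d}{dt}\,\overline{e^{sN}}\le\big[\dot s+4J(e^s-1)\big]\;\overline{Ne^{sN}} .
\]
The bracket vanishes for $1-e^{-s(t)}=(1-e^{-1/\bar n})e^{-4Jt}$, and this choice has $s(t)\ge e^{-4Jt}/(2\bar n)$.
Fixing the final time $t$ and setting $R=2\bar ne^{4Jt}$, we conclude that $\overline{e^{N/R}}\le2$ at all earlier times.

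We close Eq.~(\ref{eq:diff}) with a logarithmic Gr\"onwall argument of the kind introduced by Yudovich \cite{Yudovich1963}.
Let $q=(D+\frac12)/R$ and $L=\ln(e/q)$.
Jensen's inequality gives $D\le R\ln2$, and $R\ge2$, so $q<1$ and $L>1$.
The values $N\le2RL$ contribute at most $2R^2qL$ to $\overline{N(\nu+\frac12)}$.
For $N>2RL$, which implies $N>4$, we have
\[
N(\nu+\tfrac12)\le\tfrac98N^2\le\tfrac52R^2e^{N/2R}\le\tfrac52R^2e^{N/R}e^{-L},
\]
where we used $z^2e^{-z/2}\le16/e^2$ for $z\ge0$.
These values contribute at most $5R^2q/e\le2R^2qL$.
Equation~(\ref{eq:diff}) becomes $\dot q\le(J+4|U|R)\,qL$, or $\dot L\ge-(J+4|U|R)L$.
Since $L(0)=\ln(2eR)$, we find $L(t)\ge\gamma\ln(2eR)$ and hence $D(t)\le eR\,(2eR)^{-\gamma}$.
This implies Eq.~(\ref{eq:boundB}).

The classical-field description of a layer corresponds to $\bar n\to\infty$ at fixed $\mu$ and $J$.
Take this limit at a fixed time, with the initial moment condition holding on every site and with pixels of a fixed number of sites.
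Suppose also that the pixels remain populated, in the sense that $p_0$ for $N_0=\epsilon\bar n$ vanishes when $\bar n\to\infty$ and then $\epsilon\to0$.
Equations~(\ref{eq:obs}) and (\ref{eq:boundB}) then give $C\to1$ and $P_v\to0$, at every distance and for every such parent state.
The time needed for a fixed drop of $C$ thus diverges in units of $1/\mu$, so it cannot be a property of the classical-field dynamics of one layer alone.
If $\tau\lesssim N_*$ for some $N_*$ of order $\bar n$, Eq.~(\ref{eq:boundA}) shows that it grows at least as $\ln\bar n$.

\section{\label{sec:single} Single-layer dynamics after the splitting quench}

The sign of the error made by the factorization is fixed when the parent state is a mixture of coherent states $|\alpha\rangle$ with a positive weight, as in a classical-field description.
The split state is then the same mixture of the products $|\alpha/\sqrt2\rangle\otimes|\alpha/\sqrt2\rangle$.
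Writing $\langle A\rangle_\alpha$ for the average in one factor, we have
\begin{equation}
\mathcal C=|g_1|^2+\mathrm{Var}_\alpha\langle A\rangle_\alpha\ \ge\ |g_1|^2 .
\label{eq:memory}
\end{equation}
We refer to the variance as the \textit{memory} of the splitting.
For such states, an exponential decay of $\mathcal C$ implies short-range order in each layer. An algebraic decay of $\mathcal C$ does not imply quasi-long-range order.

The memory can make up the whole signal.
Take $h=0$ and give both layers the real coherent amplitudes $\sqrt{n\rho_x}$, where the $\rho_x$ are independent, with a common probability density of unit mean.
For a given $\rho_x$, the exact mean field is
\[
f_x=\sqrt{n\rho_x}\,\exp\big[n\rho_x(e^{-iUt}-1)\big].
\]
Hence $g_1=|\mathbb Ef|^2$ and $\mathcal C=(\mathbb E|f|^2)^2$.
For $n\to\infty$ at fixed $Un$, we obtain $g_1/n\to|\mathbb E\sqrt\rho\,e^{-i\rho Unt}|^2$, which decays to zero at long times.
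In the same limit, $\mathcal C/n^2\to1$ at every time.

\subsection{Apparent exponent in a 2D superfluid}

In a superfluid, the memory is carried by weakly damped sound and can last much longer than the onset time of Sec.~\ref{sec:onset}.
We illustrate this with the Langevin model of Burkov, Lukin and Demler \cite{Burkov2007}, taken in its weak-damping form.
This subsection is a calculation within that model, and is not an exact statement about Eq.~(\ref{eq:BH}).

Each phonon amplitude is a stationary Gaussian process with energy damping rate $\Gamma k$.
The two layers start from the same equilibrium sample and receive independent noise.
Their cross-correlation therefore decays as $e^{-\Gamma kt}$, and the variance of each relative-phase mode is $2(1-e^{-\Gamma kt})$ times that of a single layer.
With the equilibrium exponent $\eta$ and a short-distance cutoff $\ell$,
\[
\ln C=-2\eta\int_0^\infty\frac{dk}{k}\,e^{-k\ell}\,[1-J_0(kr)]\,(1-e^{-\Gamma kt}).
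\]
We use the integral
\[
\int_0^\infty\frac{dk}{k}\,e^{-k\ell}[1-J_0(kr)]=\ln\frac{\ell+\sqrt{\ell^2+r^2}}{2\ell},
\]
which can be checked by differentiating in $r$.
Setting $\ell_t=\ell+\Gamma t$ gives
\begin{equation}
C(r,t)=\left[\frac{\ell}{\ell_t}\,\frac{\ell_t+\sqrt{\ell_t^2+r^2}}{\ell+\sqrt{\ell^2+r^2}}\right]^{2\eta}.
\end{equation}
The exponent that would be inferred from $C\propto r^{-2\eta_{\rm app}}$ near the distance $r$ is
\begin{equation}
\eta_{\rm app}=\eta\left[\frac{\ell_t}{\sqrt{\ell_t^2+r^2}}-\frac{\ell}{\sqrt{\ell^2+r^2}}\right]\simeq\eta\,\frac{\Gamma t}{r},
\label{eq:etaapp}
\end{equation}
where the last form holds for $\ell_t\ll r$.
The apparent exponent grows linearly in time although both layers are stationary.
It saturates after a time $r/\Gamma$, which exceeds the sound crossing time by the phonon quality factor.
A linear growth of the fitted exponent, as reported in Ref.~\cite{Sunami2023}, is therefore not by itself evidence that the exponent of a layer is changing.

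\subsection{\label{sec:protocol} Quench with independent layers}

The memory can be removed without changing the quench.
We start from a decoupled bilayer whose layers are independent and are each in the parent state.
A short, uniform pulse then transfers every atom with probability $1/2$ to an untrapped state, in which it leaves without further collisions.
On each layer, the pulse is the beam splitter of Eq.~(\ref{eq:bc}) with vacuum in the second input, followed by the removal of one output.
Each remaining layer is thus in exactly the state of one layer after an ideal splitting, while the bilayer is in a product state.

With the same trap after the quench, every single-layer observable evolves as before, but now
\begin{equation}
\langle A_2^\dagger A_1\rangle=|\langle A\rangle|^2
\label{eq:fact}
\end{equation}
for all $A$ and at all times.
In particular, $\mathcal C=|g_1|^2$ exactly.
A non-ideal ramp is reproduced in the same way, by splitting two independent parents and discarding one layer from each.
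The difference between the two sequences measures the memory at each distance and time.

\section{\label{sec:otoc} Measuring scrambling without time reversal}

The correlation between the split layers also makes one layer a reference for the other.
Let $W$ be any number-conserving unitary on one layer, applied just after the splitting. An example is a local phase imprint, $W=\exp(-i\sum_x\varphi_xn_x)$.
The spreading of this perturbation is described by the OTOC
\begin{equation}
F_P(t)=\sum_{x\in P}\big\langle\,\big|[W,a_x(t)]\big|^2\big\rangle ,
\end{equation}
which contains the product $\langle a_x^\dagger(t)W^\dagger a_x(t)W\rangle$.

We use three versions of the sequence, in which $W$ is applied to neither layer, to layer 1 only, or to both layers.
They give the dark populations $d_P^{(0)}$, $d_P^{(1)}$ and $d_P^{(2)}$ at time $t$.
For any initial bilayer state that is symmetric under exchange of the layers, and for any evolution $\mathcal U$,
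\begin{equation}
\Big|F_P-2d_P^{(1)}\Big|\le2\sqrt{d_P^{(0)}d_P^{(2)}} .
\label{eq:cert}
\end{equation}
Both the estimate and its error are obtained from forward evolution and fringe contrast.
The splitting need not be ideal, and neither the state nor the Hamiltonian needs to be known.

For the proof, let $a=a_x(t)$ and $a'=W^\dagger a_x(t)W$.
Define the inner product $(X,Y)=\sum_{x\in P}\langle X_x^\dagger Y_x\rangle$ in the initial bilayer state.
Since $a'-a=W^\dagger[a,W]$, we have
\[
F_P=\|a_1'-a_1\|^2,\qquad 2d_P^{(1)}=\|a_1'-a_2\|^2 .
\]
Introduce $p=(a_1+a_2)/2$ and $u=(a_1-a_2)/2$, and likewise $p'$ and $u'$.
Then $\|u\|^2=d_P^{(0)}/2$ and $\|u'\|^2=d_P^{(2)}/2$, while
\begin{align*}
a_1'-a_1&=(p'-p)+(u'-u),\\
a_1'-a_2&=(p'-p)+(u'+u).
\end{align*}
The operators $p$ and $p'$ are even under exchange, and $u$ and $u'$ are odd.
In a symmetric state, even and odd operators are orthogonal, so that
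\begin{equation}
2d_P^{(1)}-F_P=\|u'+u\|^2-\|u'-u\|^2=4\,\mathrm{Re}\,(u,u').
\label{eq:exact}
\end{equation}
The Cauchy-Schwarz inequality gives Eq.~(\ref{eq:cert}).

The bound is sharp in every state.
A uniform imprint $\varphi$ gives $u'=e^{-i\varphi}u$, so Eq.~(\ref{eq:exact}) equals $2d_P^{(0)}\cos\varphi$ and reaches both limits of Eq.~(\ref{eq:cert}).
Without exchange symmetry, and even if the layers have different Hamiltonians, the triangle inequality applied to $a_1'-a_2=(a_1'-a_1)+(a_1-a_2)$ still gives
\begin{equation}
\Big|\sqrt{F_P}-\sqrt{2d_P^{(1)}}\Big|\le\sqrt{2d_P^{(0)}},
\label{eq:cert2}
\end{equation}
where $F_P$ refers to layer 1.

Coherent splitting is what makes these errors small.
For independent layers with a random relative phase, $d_P^{(0)}$ is half the atom number and the bounds are of little use.
After an ideal splitting, it starts at zero.
A phase imprint on both layers leaves the modes $c_x$ empty and the densities unchanged, so the results of Sec.~\ref{sec:onset} apply to both $d_P^{(0)}$ and $d_P^{(2)}$.
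On the square lattice, with the initial moment condition holding on every site, a pixel of $|P|$ sites therefore has
\begin{equation}
\frac{\big|F_P-2d_P^{(1)}\big|}{|P|\,\bar n}\le36\,e^{1+4Jt}\,\bar n^{-\gamma(t)} .
\end{equation}
The denominator is the natural scale of the signal, since $F_P(0)=\sum_{x\in P}|e^{i\varphi_x}-1|^2\langle n_x\rangle$.
The measurement thus becomes exact on this scale at large filling, for an imprint of any strength and a system of any size.

The statistical cost is also independent of the system size.
By Eq.~(\ref{eq:var}), the unbiased estimator in Eq.~(\ref{eq:dark}) has variance at most $\langle N_P(N_P+1)\rangle$.
When this is of order $\langle N_P\rangle^2$, each dark population is obtained to within $\epsilon\langle N_P\rangle$ from $O(\epsilon^{-2})$ images.
Every image samples all observed pixels, which resolves the OTOC in space.

\section{\label{sec:outlook} Outlook}

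We have replaced the factorization used to interpret the splitting quench by exact relations, and shown how the same apparatus can measure either the single-layer correlations or the scrambling that separates the layers.
The readout was treated as ideal atom counting, and no experiment or simulation is reported here.

\subsection{Implications for existing quench experiments}

Our results do not show that the crossover observed in Ref.~\cite{Sunami2023} is an artifact.
That gas has only about 13 atoms per squared healing length, so the delay of Sec.~\ref{sec:onset} is at most on the scale of milliseconds, compared with a crossover time of about 0.5~s.
Its splitting is also not ideal, because the thermal energy is comparable to the vertical level spacing.
Equations~(\ref{eq:series})--(\ref{eq:dSigma}) and (\ref{eq:boundB}) assume an ideal splitting, whereas Eqs.~(\ref{eq:obs}), (\ref{eq:boundA}), (\ref{eq:cert}) and (\ref{eq:cert2}) do not.

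The late exponential decay is evidence for normal layers, in the sense of Eq.~(\ref{eq:memory}).
What remains open is how much of the earlier growth of the exponent is due to the memory in Eq.~(\ref{eq:etaapp}).
The same question applies to the departure of the contrast statistics from their equilibrium form \cite{Beregi2026}.
The sequence of Sec.~\ref{sec:protocol} would decide both.

\subsection{Scrambling across the BKT transition}

The interval in Eq.~(\ref{eq:cert}) is always valid, but it is narrow only while the reference fringes retain a high contrast.
Thermal atoms in weakly occupied modes are expected to limit this window, which favors weak interactions and high phase-space densities.
Within it, the growth and spreading of $F_P$ give access to the Lyapunov exponent and the butterfly velocity, whose behavior across the BKT transition has been studied in classical simulations \cite{Ruidas2021}.
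Equations~(\ref{eq:series}) and (\ref{eq:cert}) make no use of the dimension, and apply equally to split 1D gases \cite{Langen2013}.

\end{document}
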